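\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bv}{\mathbf v}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Mock modular forms of minimal growth]{Mock modular forms of minimal growth\\ in every weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kang and Kim constructed a basis of weight $3/2$ mock modular forms with prescribed weakly holomorphic shadows in the plus space of level $4$. We extend their construction to every real weight, every cofinite Fuchsian group with cusps and every unitary multiplier system. We determine which shadows admit a mock modular form whose coefficients are, in mean square, no larger in order than those of a cusp form. For each such shadow exactly one mock modular form (up to a constant in weight $0$) minimizes the mean square. We compute its coefficients and the exact value of the minimum in terms of Kloosterman sums.
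\end{abstract}
\maketitle

\section{Introduction}

A \emph{harmonic weak Maass form} $h$ of weight $k$ is a function of $z=x+iy\in\HH$ which transforms like a modular form, grows at most exponentially at the cusps, and is killed by $\Delta_k=-\xi_{2-k}\xi_k$, where $\xi_kh=2iy^k\overline{\partial h/\partial\bar z}$. Its holomorphic part is a \emph{mock modular form} with \emph{completion} $h$ and \emph{shadow} $\xi_kh$. The shadow is weakly holomorphic of weight $2-k$. We write $q^n=e(nz)=e^{2\pi inz}$.

In Kohnen's plus space of level $4$, the weakly holomorphic forms of weight $1/2$ have the Borcherds-Zagier basis $f_{-D}=q^{-D}+O(q)$, where $0\le D\equiv0,3\pmod4$, and there is a dual basis in weight $3/2$ \cite{Z1}. Duke, Imamo\={g}lu and T\'oth \cite{DIT1} found mock modular forms whose shadows are the members of the dual basis. Jeon, Kang and Kim \cite[Theorem 1.1]{JKK1} then showed that each $f_{-D}$ is the shadow of a unique mock modular form $g_D=\sum_{n\ge0}b(D,n)q^n$ of weight $3/2$. They obtained it by differentiating a Poincar\'e series, a device from \cite{DIT2}, and interpreted its coefficients in \cite{JKK2}. For bases in other integral and half-integral weights see \cite{AA,DIT2,JKK3}.

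Both the construction and the uniqueness of $g_D$ use the absence of holomorphic forms of weight $3/2$ in the plus space. One may therefore ask whether, at an arbitrary level, a shadow still singles out one mock modular form through a property of its coefficients. We show that it does, in every weight.

Let $k$ be any real number. The universal cover $\widetilde G$ of $SL_2(\R)$ consists of matrices together with a branch of $\log(cz+d)$, and it acts by $h|_k\sigma=(cz+d)^{-k}h(\sigma z)$. Let $\G\subset\widetilde G$ be the full preimage of a Fuchsian group which has cusps and finite covolume $\vol$ for $d\mu=y^{-2}dx\,dy$. Let $\chi:\G\to U(r)$ be a representation which agrees with $|_k$ on the centre. Forms of weight $k$ take values in $\C^r$ and satisfy $h|_k\gamma=\chi(\gamma)h$, while forms of weight $2-k$ transform with $\bar\chi$. This covers all levels and characters, noncongruence groups and Weil representations. We denote by $S_k\subset M_k\subset M_k^!\subset H_k^!$ the spaces of cusp forms, holomorphic forms, weakly holomorphic forms and harmonic weak Maass forms. A dot is the standard bilinear product on $\C^r$. Petersson products $(\,,)$ are limits of integrals over truncated fundamental domains.

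Let $\fa,\fb$ run through the inequivalent cusps. Choose $\sigma_\fa\in\widetilde G$ so that the stabilizer $\G_\fa$ is generated by the centre and $\gamma_\fa=\sigma_\fa\sm1101\sigma_\fa^{-1}$. If $h\in H_k^!$ and $f=\xi_kh$, then
\begin{equation}\label{exp}
f|_{2-k}\sigma_\fa=\sum_{n\gg-\infty}a_\fa(n)q^n,\qquad
h|_k\sigma_\fa=\sum_{n\gg-\infty}b_\fa(n)q^n+\sum_{n\ll\infty}\overline{a_\fa(-n)}\beta_n(y)q^n.
\end{equation}
Here $n$ lies in finitely many classes modulo $1$, and $\beta_n$ is defined in \eqref{beta}. We fix one cusp, drop it from the notation, and call $g=\sum b(n)q^n$ the mock modular form. It is always understood to come with its completion. We call it \emph{pole-free} if $b_\fa(n)=0$ for all $\fa$ and all $n<0$. We measure its size by
$$\N(g)=\limsup_{X\to\infty}\frac1X\sum_{0<n\le X}n^{1-k}|b(n)|^2 .$$
For a cusp form, the theorem of Rankin and Selberg says that $\N(g)$ is a fixed multiple of $(g,g)$.

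We call $f\in M^!_{2-k}$ \emph{admissible} if it satisfies the following finitely many linear conditions, which are empty for $k>2$:
\begin{itemize}
\item if $k\le1$, then $a_\fa(0)=0$ for all $\fa$;
\item $f$ is orthogonal to $S_{2-k}$ if $k<1$, and to $M_{2-k}$ if $k\ge1$.
\end{itemize}
Put
\begin{gather*}
s_0=\max(\tfrac k2,1-\tfrac k2),\qquad \lambda=\lambda(s)=(s-\tfrac k2)(1-\tfrac k2-s),\\
\Omega(s)=\G(s+\tfrac k2)^{-1}\G(1-s+\tfrac k2)^{-1}.
\end{gather*}
Let $K_{\fa\fb}(m,n;c)$ be the Kloosterman sum \eqref{kloos}, and let $\delta$ be $1$ if $(\fa,m)=(\fb,n)$ and $0$ otherwise. For $m,n>0$ define
\begin{multline}\label{B}
B_{\fa\fb}(m,n;s)=(4\pi\sqrt{mn})^{k-1}\frac{\G(s-\frac k2)}{\G(s+\frac k2)}\\
\times\Big(\delta\cos\pi(s-\tfrac k2)+2\pi i^{-k}\sum_{c>0}\frac{K_{\fa\fb}(m,n;c)}cJ_{2s-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)\Big).
\end{multline}
The series converges absolutely for $\re s>1$, and $B_{\fa\fb}$ continues holomorphically to $\re s>s_0$ (Lemma \ref{poin}). From the principal parts of $f$ we form the finite sums
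$$b_\fb(n;s)=\sum_{\fa,\,m>0}B_{\fa\fb}(m,n;s)\overline{a_\fa(-m)},\qquad Q(s)=\sum_{\fb,\,n>0}b_\fb(n;s)\cdot a_\fb(-n).$$

\begin{thm}\label{main}
Let $k\in\R$ and $f\in M^!_{2-k}$.

(1) There is a mock modular form $g$ with shadow $f$ and $\N(g)<\infty$ if and only if $f$ is admissible. Every such $g$ is pole-free, and the upper limit defining $\N(g)$ is a limit.

(2) Let $f$ be admissible. Among all mock modular forms with shadow $f$ there is one, $g_f$, which minimizes $\N$. It is unique if $k\ne0$, and unique up to an additive constant if $k=0$. The same completion gives the minimum at every cusp, and its coefficients are
$$b_\fb(n)=\lim_{s\downarrow s_0}b_\fb(n;s)\qquad(n>0).$$

(3) With $Q(s_0)=\lim_{s\downarrow s_0}Q(s)$, the minimum is
\begin{equation}\label{min}
\N(g_f)=\frac{(4\pi)^k}{\vol}\lim_{s\downarrow s_0}\frac{\Omega(s_0)Q(s)-\Omega(s)Q(s_0)}{\lambda(s)}.
\end{equation}
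It is positive if $f\neq0$ and $k\notin\{0,-1,-2,\dots\}$.
\end{thm}

The last assertion fails for $k=0$, where $\overline{j-744}$ has holomorphic part $0$. In weight $3/2$ the limits become convergent series, and we obtain a basis at every level.

\begin{thm}\label{main32}
Let $k=3/2$.

(1) A form $f\in M^!_{1/2}$ is the shadow of a pole-free mock modular form if and only if $f\perp S_{1/2}$. The space of pole-free mock modular forms, viewed as $q$-series, is the direct sum
$$\mathcal E\oplus S_{3/2}\oplus\{g_f\mid f\perp M_{1/2}\},$$
where $\mathcal E$ consists of the holomorphic parts of the harmonic Eisenstein series. The map $f\mapsto g_f$ carries every basis of $M_{1/2}^\perp\subset M^!_{1/2}$ to a basis of the last summand.

(2) For $m,n>0$ and $l=1,2$, the series
$$S^{(l)}_{\fa\fb}(m,n)=i^{-3/2}(mn)^{1/4}\sum_{c>0}\frac{K_{\fa\fb}(m,n;c)}c\,\frac{\partial^l}{\partial\nu^l}J_\nu\Big(\frac{4\pi\sqrt{mn}}c\Big)\Big|_{\nu=1/2}$$
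converge and satisfy the duality $S^{(l)}_{\fa\fb}(m,n)^*=S^{(l)}_{\fb\fa}(n,m)$. The form $g_f$ has $b_\fb(n)=0$ for $n\le0$, and
\begin{align*}
b_\fb(n)&=16\pi\sum_{\fa,\,m>0}S^{(1)}_{\fa\fb}(m,n)\overline{a_\fa(-m)}\qquad(n>0),\\
\N(g_f)&=\frac{64\pi^2}{\vol}\sum_{\fa,\fb}\sum_{m,n>0}a_\fb(-n)\cdot\big(\pi\sqrt m\,\delta-8S^{(2)}_{\fa\fb}(m,n)\big)\overline{a_\fa(-m)} .
\end{align*}
\end{thm}

The plus space of level $4$ corresponds to the modular group with a two-dimensional Weil representation. There $M_{3/2}=S_{1/2}=0$, so Theorem \ref{main32} contains the theorem of Jeon, Kang and Kim. By \cite[Theorem 5.3]{JKK1}, the combinations without constant term are spanned by the forms $g_D+12H(D)g_0$, where $H(D)$ is the Hurwitz class number. These are the minimal forms in that case. Our formula includes the diagonal term $m=n$, whose $s$-derivative is left out of \cite[Proposition 5.2]{JKK1}.

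Several related results are known. Harmonic lifts exist in great generality \cite{BF,Bru}, and polynomially growing functions with prescribed periods are studied in \cite{KM,BCD}. Zagier duality for weakly holomorphic forms of all levels is proved in \cite{GJM}. The duality above reflects the Hermitian symmetry of the regularized inner product of \cite{BDE}. In level $4$, Andersen and Duke \cite{AD} give pointwise bounds for closely related Kloosterman series. The optimal growth of \cite{DMZ,CD} is a different notion, concerning the exponential rate of growth for holomorphic shadows. What is new here is the criterion for finite mean square, the characterization of $g_f$ as the minimizer, and the value \eqref{min}. Proposition \ref{exist} and Lemmas \ref{poin} and \ref{GS} adapt standard arguments.

The main obstacle is that $h$ grows exponentially when $f$ has a pole, so that its Rankin-Selberg integral diverges. In Section \ref{sec:mean} we replace $h$ by a function on the unit tangent bundle whose squared $L^2$ norm is a fixed multiple of $\N(g)$. In Section \ref{sec:min} we compute this norm by applying the Maass-Selberg relation in weight $k+2l$ and letting $l\to\infty$.

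\section{Whittaker functions}

We use the formulas of \cite[\S\S13.14--13.18]{DLMF}. For $\kappa\in\R$ and $t>0$ put
\begin{gather*}
W_\kappa(t)=W_{\kappa,s-1/2}(t),\qquad V^\pm_\kappa(t)=e^{\pm\pi i\kappa}W_{-\kappa,s-1/2}(e^{\pm\pi i}t),\\
V_\kappa=\tfrac12(V^+_\kappa+V^-_\kappa).
\end{gather*}
These functions solve the same Whittaker equation. They are entire and even in $s-\frac12$, hence entire in $\lambda$, and $V_\kappa,W_\kappa$ are real for real $s$. As $t\to\infty$ we have $W_\kappa\sim t^\kappa e^{-t/2}$ and $V_\kappa\sim t^{-\kappa}e^{t/2}$. Thus $[W_\kappa,V_\kappa]=1$, where $[A,C]=A\,\partial_tC-C\,\partial_tA$. The connection formula and the recurrences read
\begin{gather}
\frac{\G(s-\kappa)}{\G(2s)}M_{\kappa,s-1/2}=V_\kappa^\pm+e^{\mp\pi i(s-\kappa)}\frac{\G(s-\kappa)}{\G(s+\kappa)}W_\kappa,\label{conn}\\
\begin{aligned}
(t\partial_t-\tfrac t2+\kappa)W_\kappa&=-W_{\kappa+1},\\
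(t\partial_t-\tfrac t2+\kappa)V_\kappa&=-(s+\kappa)(1-s+\kappa)V_{\kappa+1}.
\end{aligned}\label{raise}
\end{gather}

The functions in \eqref{exp} are the following primitives of $y^{-k}e^{4\pi ny}$:
\begin{equation}\label{beta}
\beta_n(y)=\begin{cases}
-\int_y^\infty u^{-k}e^{4\pi nu}du,&n<0,\\
y^{1-k}/(1-k),\text{ or }\log y\text{ if }k=1,&n=0,\\
\frac12\sum_\pm\int_{-\infty\pm i0}^yu^{-k}e^{4\pi nu}du,&n>0.
\end{cases}
\end{equation}
The last two paths pass above and below $0$, and $u^{-k}$ is the principal branch. This is the convention of \cite{BDE}. Another choice for $n>0$ would change finitely many $b_\fa(n)$ and would not affect $\N$. Write $t_n=4\pi ny$. For $n>0$ and $s=s_0$ we have
\begin{equation}\label{special}
\begin{aligned}
t_n^{-k/2}W_{k/2}(t_n)e(nx)&=q^n,\\
(4\pi n)^{k-1}t_n^{-k/2}V_{k/2}(t_n)e(nx)&=\beta_n(y)q^n.
\end{aligned}
\end{equation}

For large $\kappa$ we set $G_\kappa=\G(s+\kappa)\G(1-s+\kappa)$ and
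$$\widehat V_\kappa=G_\kappa^{1/2}V_\kappa,\qquad \widehat W_\kappa=G_\kappa^{-1/2}W_\kappa .$$

\begin{lem}\label{wr}
Fix $t>0$ and let $A,C\in\{\widehat V_\kappa,\widehat W_\kappa\}$. At $\lambda=0$ we have $[\partial_\lambda A,C](t)=O(\kappa^{-1/2})$ as $\kappa\to\infty$.
\end{lem}

\begin{proof}
Subtracting the two formulas \eqref{conn} gives $\widehat V_\kappa\pm\pi i\widehat W_\kappa=G_\kappa^{1/2}V_\kappa^\pm$. By the $K$-Bessel integral for $W$ \cite[\S13.16]{DLMF}, this equals
$$\pm2ie^{\pm\pi i\kappa}\sqrt t\,e^{t/2}\,G_\kappa^{-1/2}\int_0^\infty e^{-u}u^{\kappa-1/2}K_{2s-1}(\pm2i\sqrt{tu})\,du.$$
The following estimates are uniform for complex $\lambda$ with $|\lambda|\le1$. We have $G_\kappa^{1/2}=\G(\kappa+\frac12)(1+O(1/\kappa))$. As $x\to\infty$, the function $K_{2s-1}(\pm ix)$ and its derivative are $O(x^{-1/2})$. They differ from their values at $\lambda=0$ by $O(x^{-3/2})$, because the leading term of Hankel's expansion does not depend on the order. As $x\to0$ they are bounded by a power of $1/x$. Hence
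\begin{gather*}
A\ll\kappa^{-1/4},\qquad \partial_tA\ll\kappa^{1/4},\\
A-A|_{\lambda=0}\ll\kappa^{-3/4},\qquad\partial_t(A-A|_{\lambda=0})\ll\kappa^{-1/4}.
\end{gather*}
Cauchy's estimate in $\lambda$ finishes the proof.
\end{proof}

\section{Weak Maass-Poincar\'e series}

We need three facts about $\Delta=\Delta_k$ on the space $L^2$ of square integrable forms of weight $k$ \cite{Roe}. It is essentially self-adjoint on smooth forms of compact support modulo $\G$. It satisfies $(\Delta u,u)=\|\xi_ku\|^2$, so it is nonnegative and its kernel consists of the holomorphic forms in $L^2$. Its spectrum below $(k-1)^2/4$ is discrete.

Fix $Y\ge1$ so large that distinct \emph{horoballs} $\gamma\sigma_\fa\{y>Y\}$ are at distance at least $1$. Fix a smooth function $\eta(y)$ which is $0$ for $y\le2Y$ and $1$ for $y\ge3Y$. A Fourier term at $\fa$, multiplied by $\eta$, defines an automorphic function supported in the horoballs. We call this function its \emph{cut-off}.

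We say that $h\in H^!_k$ is \emph{tempered} if it is pole-free, all $b_\fa(0)$ vanish when $k\ge1$, and all $a_\fa(0)$ vanish when $k\le1$. Equivalently, $h$ lies in $L^2$ after subtracting the cut-offs of its finitely many \emph{growing terms} $\overline{a_\fa(-n)}\beta_n(y)q^n$, $n>0$.

\begin{prop}\label{exist}
A form $f\in M^!_{2-k}$ has a pole-free preimage under $\xi_k$ if and only if $f\perp S_{2-k}$. It has a tempered preimage if and only if it is admissible.
\end{prop}

\begin{proof}
We argue as Bruinier and Funke do in \cite[Section 3]{BF}. Choose a smooth automorphic function $h_0$ which equals the last sum of \eqref{exp} near each cusp and satisfies $\xi_kh_0=f$ near each elliptic point. The equation $\xi_k(h_0+u)=f$ means
$$\bar\partial u=\tfrac i2y^{-k}\overline{(f-\xi_kh_0)}\,d\bar z,$$
and the right side vanishes near these points. On the compactified curve, the germs of holomorphic forms of weight $k$ that are bounded at the cusps form a vector bundle. The pairing $u\cdot\phi\,dz$ identifies its Serre dual with the bundle of forms of weight $2-k$ that vanish at the cusps. The same holds with the two conditions at the cusps interchanged. By Serre duality, a solution $u$ which is bounded (respectively, vanishes) at the cusps exists if and only if $(\phi,f-\xi_kh_0)=0$ for all $\phi\in S_{2-k}$ (respectively, $M_{2-k}$).

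If $\phi$ has coefficients $c_\fa(n)$, Stokes' theorem gives
$$(\phi,\xi_kh_0)=\lim_{T\to\infty}\sum_{\fa,\,n\ge0}c_\fa(n)\cdot\overline{a_\fa(n)}\,\beta_{-n}(T).$$
This is $0$ if $\phi$ is a cusp form, if $k>1$, or if all $a_\fa(0)$ vanish. Both assertions follow.
\end{proof}

Let $\Pi_{\fa,m}$ be the orthogonal projection onto the $e(m)$-eigenspace of $\chi(\gamma_\fa)$. For $c>0$ define
\begin{equation}\label{kloos}
K_{\fa\fb}(m,n;c)=\sum_\gamma e\Big(\frac{ma+nd}c\Big)\Pi_{\fb,n}\chi(\gamma)^{-1}\Pi_{\fa,m}.
\end{equation}
The sum is over those $\gamma\in\langle\gamma_\fa\rangle\backslash\G/\langle\gamma_\fb\rangle$ for which $\sigma_\fa^{-1}\gamma\sigma_\fb=\sm a*cd$ with the principal branch of $\log(cz+d)$. Replace $\gamma$ by $\gamma^{-1}$ times the central element $(-I,\pi i)$, on which $\chi$ equals $e^{-\pi ik}$. This gives
\begin{equation}\label{sym}
\big(i^{-k}K_{\fa\fb}(m,n;c)\big)^*=i^{-k}K_{\fb\fa}(n,m;c).
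\end{equation}

\begin{lem}\label{poin}
Let $m>0$, $\bv=\Pi_{\fa,m}\bv$ and $\re s>s_0$. Let $\Theta$ be the cut-off of $(4\pi m)^{k-1}t_m^{-k/2}V_{k/2}(t_m)e(mx)\bv$ at $\fa$. There is a unique $F$ with $\Delta F=\lambda F$ and $F-\Theta\in L^2$. The function \eqref{B} is holomorphic for $\re s>s_0$. For $n>0$ and $y>3Y$, the $n$-th Fourier term of $F-\Theta$ at $\fb$ is
$$t_n^{-k/2}W_{k/2}(t_n)e(nx)\,B_{\fa\fb}(m,n;s)\bv .$$
\end{lem}

\begin{proof}
We use the cut-off method of \cite{CdV}. The function $\psi=(\Delta-\lambda)\Theta$ has compact support, and $\lambda\notin[0,\infty)$. Hence $F=\Theta-(\Delta-\lambda)^{-1}\psi$ is the unique solution, and it is holomorphic in $s$. The Fourier term in question is a square integrable solution of the differential equation. It is therefore a multiple of $t_n^{-k/2}W_{k/2}(t_n)e(nx)$, with a coefficient holomorphic in $s$.

It remains to compute this coefficient when also $\re s>1$. Let
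$$\varphi(z)=\G(2s)^{-1}t_m^{-k/2}M_{k/2,s-1/2}(t_m)e(mx).$$
By \eqref{conn}, comparison with the Eisenstein series, and uniqueness,
\begin{equation}\label{series}
F=(4\pi m)^{k-1}\G(s-\tfrac k2)\sum_{\gamma\in\G_\fa\backslash\G}\chi(\gamma)^{-1}(\varphi\bv)|_k\sigma_\fa^{-1}\gamma .
\end{equation}
The average of the two formulas \eqref{conn} shows that the identity coset gives the term with $\delta$ in \eqref{B}. The other double cosets give the Kloosterman series, by
\begin{multline*}
\int_\R(cz)^{-k}\varphi\Big(\frac{-1}{c^2z}\Big)e(-nx)\,dx\\
=\frac{2\pi i^{-k}}{c\,\G(s+\frac k2)}\Big(\frac nm\Big)^{\frac{k-1}2}J_{2s-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)t_n^{-k/2}W_{k/2}(t_n).
\end{multline*}
This is Hejhal's integral \cite[Lemma 5.5, p.~357]{Hej}, in the form used in \cite[Lemma 3.7]{JKK1}.
\end{proof}

Given $f$, we sum the functions $\Theta$ and $F$ of the lemma over all $\fa$ and $m>0$, taking $\bv=\overline{a_\fa(-m)}$. We call the sums $\Theta_s$ and $H_s$. Let $R=2i\partial_z+k/y$ be the raising operator, and let $R^l$ be its iterate from weight $k$ to weight $k+2l$.

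\begin{prop}\label{limit}
For admissible $f$ there is a tempered form $h_f$ with $\xi_kh_f=f$ such that, for every $l\ge0$,
$$R^l(H_s-\Theta_s)\to R^l(h_f-\Theta_{s_0})\quad\text{in }L^2\text{ as }s\downarrow s_0.$$
The map $f\mapsto h_f$ is antilinear. The coefficients of $h_f$ with $n>0$ are $\lim_{s\downarrow s_0}b_\fb(n;s)$.
\end{prop}

\begin{proof}
Let $h$ be a tempered preimage of $f$. By \eqref{special}, $u=h-\Theta_{s_0}$ lies in $L^2$. The smooth functions $\psi_s=(\Delta-\lambda)\Theta_s$ are supported in a fixed compact set and are entire in $\lambda$. Since $\Delta u=-\psi_{s_0}$, we have $(\Delta-\lambda)(\Theta_s+u)=\lambda u_s$, where $u_s=(\psi_s-\psi_{s_0})/\lambda-u$ converges in $L^2$ as $s\downarrow s_0$. Uniqueness gives
$$H_s-\Theta_s=u-\lambda(\Delta-\lambda)^{-1}u_s .$$
As $\lambda\uparrow0$, the contractions $-\lambda(\Delta-\lambda)^{-1}$ converge strongly to the projection onto $\ker\Delta$, by the spectral theorem. No spectral gap is needed, so this includes $k=1$. Thus $H_s-\Theta_s\to u+\phi$ with $\phi\in\ker\Delta$, and we put $h_f=h+\phi$.

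From $\Delta(H_s-\Theta_s)=\lambda(H_s-\Theta_s)-\psi_s$ we see that $\Delta^l(H_s-\Theta_s)$ converges for every $l$. The identities $\|Ru\|^2=(\Delta u,u)+k\|u\|^2$ and $\Delta_{k+2}R=R(\Delta_k+k)$ then give the claim for $R^l$. The other assertions follow from the case $l=0$, Lemma \ref{poin} and \eqref{special}.
\end{proof}

We write $g_f$ for the holomorphic part of $h_f$.

\section{The mean square of the coefficients}\label{sec:mean}

Let $h\in H_k^!$ be arbitrary and let $f=\xi_kh$. For $z,\tau\in\HH$ put $v=\im\tau$ and $\rho=(z-\bar\tau)/2i$. Using the generalized Eichler integral, as in \cite{KM,BCD}, define
$$h(z,\tau)=h(z)+\frac i2\int_z^\tau\Big(\frac{z-\bar u}{2i}\Big)^{-k}\overline{f(u)}\,d\bar u .$$
This is holomorphic in $z$ and antiholomorphic in $\tau$. The construction commutes with $\widetilde G$, acting with weight $k$ in $z$ and weight $0$ in $\tau$. The Fourier expansion of $h(z,\tau)$ is \eqref{exp} with $\beta_n(\rho)$ in place of $\beta_n(y)$.

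Let $U(z,\tau)=h(z,\tau)$ if $\tau$ lies in no horoball. If $\tau$ lies in a horoball, let $U(z,\tau)$ be $h(z,\tau)$ with the growing terms at that horoball deleted. To work \emph{in the coordinates of a horoball} means to replace $h$ by $h|_k\gamma\sigma_\fa$. We then write $h^+$ for the holomorphic part, omit $\fa$, and put
$$p(z)=\frac{\pi i}{\G(k)}\sum_{n>0}(4\pi n)^{k-1}\overline{a(-n)}q^n .$$

Let $j$ be the least integer $j\ge0$ with $k+j>1$, and put $\alpha=\frac k2+j>0$. For $\zeta\in\R\cup\{\infty\}$ let
$$\nabla_\zeta=\Big(\partial_z+\frac{k+2j-2}{z-\zeta}\Big)\cdots\Big(\partial_z+\frac{k+2}{z-\zeta}\Big)\Big(\partial_z+\frac k{z-\zeta}\Big),\qquad\nabla_\infty=\partial_z^j .$$
There are $j$ factors, so $\nabla_\zeta$ is the identity when $k>1$. Checking one factor at a time, we find $\nabla_\zeta(F|_k\sigma)=(\nabla_{\sigma\zeta}F)|_{2\alpha}\sigma$ for M\"obius maps $\sigma$, and
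\begin{equation}\label{nabla}
\begin{aligned}
\nabla_\zeta(z-\zeta)^a&=(a+k)_j(z-\zeta)^{a-j},\\
\nabla_\zeta(z-a)^{-k}&=(k)_j(z-a)^{-k-j}\Big(\frac{\zeta-a}{z-\zeta}\Big)^j,
\end{aligned}
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$.

We identify $(z,\zeta)$ with the unit tangent vector at $z$ pointing towards $\zeta$. Let $\tau_t$ be the point at distance $t$ on the corresponding geodesic ray, and put
$$\Psi_t(z,\zeta)=\nabla_\zeta U(z,\tau)\big|_{\tau=\tau_t}.$$
Then $y^\alpha|\Psi_t|$ is $\G$-invariant and independent of the coordinates.

\begin{lem}\label{psi}
(1) The limit $\Psi=\lim_{t\to\infty}\Psi_t$ exists everywhere. The function $\Phi=y^{2\alpha}|\Psi|^2$ is locally bounded, and it is continuous at every point where $\zeta$ is not a cusp.

(2) In the coordinates of a horoball, $\Psi(z,\infty)=\partial_z^jh^+(z)$. If $\zeta\in\R$ and $|z-\zeta|\ge4Y$, and $\epsilon=\pm1$ satisfies $\epsilon(\zeta-x)\ge0$, then
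\begin{equation}\label{cusp}
\Psi(z,\zeta)=\nabla_\zeta\Big(h^++\epsilon p+\overline{a(0)}\beta_0\Big(\frac{z-\zeta}{2i}\Big)\Big)+O(|z-\zeta|^{-2\alpha}).
\end{equation}

(3) Let $y_\G(z)$ be the height of $z$ in the coordinates of the horoball containing it, or $Y$ if there is none. If $h$ is tempered, then $y^{2\alpha}|\Psi_t|^2\ll y_\G^\theta$ for some $\theta<1$, uniformly in $t$ and $\zeta$.
\end{lem}

\begin{proof}
We begin in the coordinates of a horoball, with $\tau$ on the ray and $v\ge Y$. Then $Y\le|\tau-\zeta|\le|z-\zeta|$ and $\epsilon\im\rho\ge0$. Put $\vartheta=|\tau-\zeta|/|z-\zeta|$. If $\zeta=\infty$, take $\vartheta=\epsilon=1$. Let $\omega=1$ for $n<0$ and $\omega=e^{3\pi i\epsilon/4}$ for $n>0$. Then \eqref{beta} and Hankel's integral for $1/\G(k)$ give, for $n\ne0$,
$$\beta_n(\rho)q^n=-\omega e(n\bar\tau)\int_0^\infty(\rho+\omega u)^{-k}e^{4\pi n\omega u}du+\mathbf 1_{n>0}\,\epsilon\frac{\pi i(4\pi n)^{k-1}}{\G(k)}q^n.$$
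We have $|\rho+\omega u|\gg|\rho|$. So \eqref{nabla} gives $\nabla_\zeta(\rho+\omega u)^{-k}\ll|\rho|^{-k-j}\vartheta^j(1+u)^j$. The growing terms occur in $U$ only when $v=Y$. Summing over $n$, we obtain for some $c_0>0$
\begin{equation}\label{inside}
\nabla_\zeta U(z,\tau)=\nabla_\zeta\big(h^++\mathbf 1_{v=Y}\,\epsilon p+\overline{a(0)}\beta_0(\rho)\big)+O\big(e^{-c_0v}|\rho|^{-k-j}\vartheta^j\big).
\end{equation}

It follows that $\Psi_t$ changes by $O(1)$ while $\tau_t$ stays in the closed horoball. Indeed, $h^+$ does not depend on $\tau$, and $\nabla_\zeta p$ and the error term are bounded. The change in $\nabla_\zeta\beta_0(\rho)$ between two points of the ray is the integral of $\frac i2\nabla_\zeta\rho^{-k}d\bar\tau$ along the straight segment joining them. On this segment $\vartheta\le1$ and $|\rho|\ge Y/2$. Thus the change is $\ll\int|\rho|^{-k-j}|d\tau|\ll1$, since $k+j>1$.

If the ray enters the horoball at time $t$, it ascends until then, so $y\le2Ye^{-t}$. Hence $y^\alpha\Psi_t$ changes by $O(e^{-\alpha t})$ during this visit.

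Outside the horoballs, $v^{1-k/2}|f(\tau)|$ is bounded. Choose coordinates with $z=i$, $\zeta=\infty$ and $\tau_t=ie^t$. Then $|\partial_t\Psi_t|\ll v^{1-k-j}|f(\tau_t)|\ll e^{-\alpha t}$. Successive entry times differ by at least $1$. Adding the two kinds of contributions gives the uniform bound
\begin{equation}\label{tail}
y^\alpha|\Psi_{t'}-\Psi_t|\ll e^{-\alpha t}\qquad\text{if $t'\ge t$ and $\tau_t$ lies in no horoball.}
\end{equation}

If $\zeta$ is not a cusp, there are arbitrarily large $t$ for which $\tau_t$ is outside all closed horoballs. For fixed $t$ this is an open condition on $(z,\zeta)$, so \eqref{tail} gives convergence and continuity. If $\zeta$ is a cusp, use coordinates in which $\zeta=\infty$. Then \eqref{inside} tends to $\partial_z^jh^+$. The same estimates show that $y^\alpha|\Psi-\Psi_0|$ is locally bounded. This proves (1) and the first part of (2).

If $\zeta\in\R$ and $|z-\zeta|\ge4Y$, the ray meets the horoball and leaves it at a point $\tau=\tau_t$ with $|\tau-\zeta|\le\sqrt2\,Y$. There $|\rho|\asymp|z-\zeta|$ and $e^{-t}\le\cosh^{-2}(t/2)=yY/|\rho|^2$. So the errors in \eqref{inside} and \eqref{tail} contribute $O(|z-\zeta|^{-2\alpha})$ to $\Psi$. Replacing $\tau$ by $\zeta$ in $\nabla_\zeta\beta_0(\rho)$ costs the same amount, by \eqref{nabla} and integration along the segment. This proves \eqref{cusp}.

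For (3), by \eqref{tail} we may assume that $z$ is in a horoball and $\tau_t$ is in its closure. The error in \eqref{inside} is then $O(y^{-2\alpha})$. This is clear if $v\ge y$. If $v<y$, the ray is descending at $\tau_t$, so $\vartheta\le\sqrt2\,v/y$, and it is again true. Moreover $b(0)\ne0$ is possible only if $k<1$, and $a(0)\neq0$ only if $k>1$, in which case $j=0$. Hence $y^\alpha|\Psi_t|\ll1+|b(0)|y^{k/2}+|a(0)|y^{1-k/2}$, and every exponent that occurs is less than $1/2$.
\end{proof}

Let $\Lambda$ be the Liouville probability measure on the unit tangent bundle of $\G\backslash\HH$.

\begin{prop}\label{mean}
We have $\N(g)<\infty$ if and only if $h$ is tempered. In that case the upper limit is a limit, and
\begin{equation}\label{Nformula}
\N(g)=\frac{4^j(4\pi)^k}{\G(2\alpha)}\int\Phi\,d\Lambda .
\end{equation}
If $\N(g)=0$, then $g$ is constant. If in addition $k\notin\{0,-1,\dots\}$, then $f=0$.
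\end{prop}

\begin{proof}
Work in the coordinates of the fixed cusp. Let $\Lambda_y$ be the measure $dx$ on the closed horocycle $\{(x+iy,\infty)\mid0\le x<1\}$. By Lemma \ref{psi}(2) and Parseval's identity,
\begin{equation}\label{parseval}
\int\Phi\,d\Lambda_y=y^{2\alpha}\sum_n(2\pi n)^{2j}|b(n)|^2e^{-4\pi ny}.
\end{equation}
Sarnak \cite{Sar} proved that $\Lambda_y\to\Lambda$ weakly as $y\to0$. Since $\Phi$ is locally bounded and continuous almost everywhere, $\int\psi\Phi\,d\Lambda_y\to\int\psi\Phi\,d\Lambda$ for every continuous $\psi$ of compact support.

Suppose that $\N(g)<\infty$. By partial summation, \eqref{parseval} stays bounded as $y\to0$, so $\Phi$ is integrable. Consider \eqref{cusp} at any cusp, for large $y$ and $|\zeta-x|\le y$. These $\zeta$ make up a fixed positive proportion of the directions. A pole of $h^+$ would make $\Phi$ grow exponentially, so there is none. By \eqref{nabla}, the two constant terms then contribute to $y^\alpha\Psi$ quantities of exact orders
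$$|(k)_j\,b(0)|\,y^{k/2}\qquad\text{and}\qquad|a(0)|\,y^{1-k/2},$$
the second with an extra factor $\log y$ if $k=1$. The rest is bounded. If $h$ were not tempered, we would have $\Phi\gg y$ in this region at some cusp, which contradicts integrability.

Conversely, let $h$ be tempered. For $T\ge Y$ and $y<1$, the horocycle meets $\{y_\G>T\}$ in chords of discs of diameter $1/(c^2T)$. Here $c>0$ is the lower left entry of the matrix $\gamma\sigma_\fa$ defining the horoball. Disjointness shows that, modulo translations, $O(C^2)$ horoballs have $c\le C$. Summing over horoballs, we get
$$\Lambda_y\{y_\G>T\}\ll\sum_{c\le(yT)^{-1/2}}c^{-1}\sqrt{y/T}\ll1/T.$$
Since $\Phi\ll y_\G^\theta$ with $\theta<1$, the region $y_\G>T$ contributes $O(T^{\theta-1})$ to \eqref{parseval}, uniformly in $y$. Therefore \eqref{parseval} tends to $\int\Phi\,d\Lambda$. Karamata's Tauberian theorem gives
$$\lim_{X\to\infty}X^{-2\alpha}\sum_{0<n\le X}(2\pi n)^{2j}|b(n)|^2=\frac{(4\pi)^{2\alpha}}{\G(2\alpha+1)}\int\Phi\,d\Lambda,$$
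and \eqref{Nformula} follows by partial summation.

If $\N(g)=0$, then by continuity $\Psi$ vanishes whenever $\zeta$ is not a cusp. Fix $z$ and let $\zeta\to\pm\infty$ through such points in \eqref{cusp}. We get $\partial_z^j(h^+\pm p)=0$ at every cusp, so $h^+$ is constant and $p=0$. If $1/\G(k)\ne0$, it follows that $h$ has no growing terms. Then $h\in\ker\Delta$, and $f=0$.
\end{proof}

\section{Mock modular forms of minimal growth}\label{sec:min}

By \eqref{Nformula}, $\N$ comes from a positive semidefinite Hermitian form $\N(g,g')$ on the space of tempered forms. We first express it through the raising operator. Put $w=(z-\tau)/(z-\bar\tau)$ and expand
$$U(z,\tau)=(v/\rho)^k\sum_{l\ge0}U_l(\tau)w^l .$$
The usual formula for such Taylor coefficients \cite[Proposition 17]{Z2} applies, because $R^l$ involves only derivatives in $z$. It shows that $U_l(\tau)$ is $v^lR^lh(\tau)/l!$, with the contribution of the growing terms deleted inside the horoballs. If $h$ is tempered, then $v^{k/2}|U_l|$ is square integrable on $\G\backslash\HH$.

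\begin{lem}\label{taylor}
Let $h,h'$ be tempered, and suppose that
$$\lim_{l\to\infty}l^{1-k}\int_{\G\backslash\HH}U_l\cdot\overline{U_l'}\,v^kd\mu=L.$$
Then $\N(g,g')=(4\pi)^kL/\vol$.
\end{lem}

\begin{proof}
The geodesic flow preserves $\Lambda$. So to integrate over $(z,\zeta)$ we may integrate over $\tau=\tau_t$ and average over the circle $|w|=\tanh(t/2)$. In the coordinate $w$, the endpoint of the ray is $-w/|w|$. The operator $\nabla$ for this endpoint, evaluated at $w$, sends $w^l$ to $P_t(l)w^{l-j}$. Here $P_t$ is a monic real polynomial of degree $j$ whose coefficients are bounded in $t$. Since $y|dw/dz|=(1-|w|^2)/2$, the covariance of $\nabla_\zeta$ and Parseval's identity give
\begin{multline*}
\int y^{2\alpha}\Psi_t\cdot\overline{\Psi_t'}\,d\Lambda\\
=\frac{(1-|w|^2)^{2\alpha}}{4^j\,\vol}\sum_{l\ge0}P_t(l)^2|w|^{2l-2j}\int_{\G\backslash\HH}U_l\cdot\overline{U_l'}\,v^kd\mu .
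\end{multline*}
The interchange of sum and integral is justified by positivity if $h=h'$, and then in general by polarization. Let $t\to\infty$. By Lemma \ref{psi}(3) and dominated convergence, the left side tends to $\int y^{2\alpha}\Psi\cdot\overline{\Psi'}\,d\Lambda$. Since $\sum_{l\ge1} l^{2\alpha-1}|w|^{2l}\sim\G(2\alpha)(1-|w|^2)^{-2\alpha}$, the right side tends to $4^{-j}\G(2\alpha)L/\vol$. Now apply \eqref{Nformula}.
\end{proof}

\begin{prop}\label{MS}
Let $f$ be admissible. The limit in \eqref{min} exists. For every tempered $h$ with $\xi_kh=f$, the number $\N(g_f,g)$ equals the right side of \eqref{min}.
\end{prop}

\begin{proof}
Let $I$ be the finite set of pairs $(\fa,m)$ with $m>0$ and $a_\fa(-m)\ne0$, and let $b_\fa(n)$ be the coefficients of $h$. The form $\phi=h-h_f$ is holomorphic, and either $\phi$ or $f$ has no constant terms. The residue theorem for $\phi\cdot f\,dz$ and Proposition \ref{limit} therefore give
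\begin{equation}\label{res}
\sum_Ib_\fa(m)\cdot a_\fa(-m)=Q(s_0).
\end{equation}
By \eqref{sym} and analytic continuation, $Q(s)$ is real for $s\ge s_0$.

Fix a large $l$ and put $\kappa=\frac k2+l$. For real $s>s_0$ close to $s_0$, let
$$Z_s=(-1)^lG_\kappa^{-1/2}y^\kappa R^lH_s.$$
Define $Z_f$ and $Z$ in the same way from $h_f$ and $h$, with $s=s_0$. Multiplying the factors in \eqref{raise} gives $\Omega(s)G_\kappa$. So by Lemma \ref{poin}, the Fourier term of $Z_s$ with index $(\fa,m)\in I$ is
$$(4\pi m)^{-1/2}\big(A(s)\widehat V_\kappa(t_m)+C(s)\widehat W_\kappa(t_m)\big)e(mx),$$
where
$$A(s)=\Omega(s)(4\pi m)^{\frac{k-1}2}\overline{a_\fa(-m)},\qquad C(s)=(4\pi m)^{\frac{1-k}2}b_\fa(m;s).$$
The corresponding term of $Z$ has the same shape at $s=s_0$, with coefficients $A=A(s_0)$ and $C=(4\pi m)^{(1-k)/2}b_\fa(m)$.

Let a superscript $Y$ mean that the Fourier terms indexed by $I$ are removed for $y>Y$. What remains is square integrable, and the eigenvalues of $R^lH_s$ and $R^lh$ differ by $\lambda$. Green's formula thus gives the Maass-Selberg relation
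\begin{multline*}
\lambda\int_{\G\backslash\HH}Z_s^Y\cdot\overline{Z^Y}d\mu\\
=\sum_I\Big[A(s)\widehat V_\kappa+C(s)\widehat W_\kappa,\ \big(\bar A\widehat V_\kappa+\bar C\widehat W_\kappa\big)\big|_{s=s_0}\Big](4\pi mY),
\end{multline*}
where the bracket is formed with the dot product. Expand the Whittaker functions in the first entry to first order in $\lambda$. By $[\widehat W_\kappa,\widehat V_\kappa]=1$ and \eqref{res}, their values at $\lambda=0$ contribute
$$\sum_I\big(C(s)\cdot\bar A-A(s)\cdot\bar C\big)=\Omega(s_0)Q(s)-\Omega(s)Q(s_0).$$
The rest is $O_l(\lambda^2)$ plus $\lambda$ times a combination of the brackets in Lemma \ref{wr}. The coefficients of this combination do not depend on $l$, and they converge as $s\downarrow s_0$.

Divide by $\lambda$ and let $s\downarrow s_0$. By Proposition \ref{limit}, $Z_s^Y\to Z_f^Y$ in $L^2$. Hence the limit in \eqref{min} exists. Calling it $L$, we obtain from Lemma \ref{wr}
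$$\int_{\G\backslash\HH}Z_f^Y\cdot\overline{Z^Y}d\mu=L+O(l^{-1/2}).$$

In $U_l$ only the terms with $\widehat V_\kappa$ are deleted. Restoring the terms with $\widehat W_\kappa$ changes the last integral by fixed multiples of
$$\int_{4\pi mY}^\infty\widehat W_\kappa(t)^2\frac{dt}{t^2}=-[\partial_\lambda\widehat W_\kappa,\widehat W_\kappa](4\pi mY)=O(l^{-1/2}),$$
where the equality comes from the Whittaker equation. Finally, $G_\kappa=l!\,\G(k+l)$ at $s=s_0$, so $G_\kappa/l!^2\sim l^{k-1}$. Thus Lemma \ref{taylor} applies to the pair $h_f,h$ with this value of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Propositions \ref{exist} and \ref{mean}. Let $g$ have shadow $f$ and $\N(g)<\infty$. Proposition \ref{MS} gives \eqref{min} and $\N(g_f,g-g_f)=0$. Therefore
$$\N(g)=\N(g_f)+\N(g-g_f).$$
If the last term vanishes, the modular form $g-g_f$ is constant by Proposition \ref{mean}, and so it is $0$ unless $k=0$. The form $h_f$ was defined without reference to the fixed cusp, and its coefficients are given in Proposition \ref{limit}. The positivity in (3) is the last assertion of Proposition \ref{mean}.
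\end{proof}

\section{Weight $3/2$ mock modular forms}

In this section $k=3/2$, so $s_0=3/4$. To evaluate the limits we need cancellation among Kloosterman sums. We run the argument of Goldfeld and Sarnak \cite{GS} in our setting.

\begin{lem}\label{GS}
For fixed $m,n>0$ there is $\theta<3/2$ such that $\sum_{c\le X}K_{\fa\fb}(m,n;c)\ll X^\theta$.
\end{lem}

\begin{proof}
Put $D(s)=\sum_cK_{\fa\fb}(m,n;c)c^{-2s}$ and fix a small $\varepsilon>0$. Let $P_{\fa,m}(s)$ be the sum over $\gamma$ in \eqref{series}, with $y^{s-k/2}q^m$ in place of $\varphi$. For $\re s>1$ its $L^2$ norm is bounded in terms of $\re s$. Applying $\Delta$ termwise gives
$$P_{\fa,m}(s)=4\pi m(s-\tfrac k2)(\Delta-\lambda)^{-1}P_{\fa,m}(s+1).$$
This continues $P_{\fa,m}(s)$ to $\re s\ge\frac12+\varepsilon$ with finitely many poles. They are real and less than $3/4$, because the factor $s-\frac k2$ cancels a possible pole of the resolvent at $s=3/4$. Since $|\im\lambda|=(2\re s-1)|\im s|$, the norm is bounded in the region
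\begin{equation}\label{region}
\tfrac12+\varepsilon\le\re s\le2,\qquad|\im s|\ge1.
\end{equation}

Unfold $(P_{\fa,m}(s),P_{\fb,n}(\bar s+2))$. Apart from a bounded holomorphic diagonal term, we obtain a matrix entry of
$$\sum_c\frac{K_{\fa\fb}(m,n;c)}{c^{2s}}\int_0^\infty\!\!\int_\R y^{2s}|z|^{k-2s}z^{-k}e\Big(-\frac m{c^2z}\Big)e(-n\bar z)\,dx\,dy.$$
Insert $e(-m/(c^2z))=1+O(c^{-2}|z|^{-1})$. The error gives a bounded holomorphic function for $\frac12\le\re s\le2$. The main term is, as in \cite{GS},
$$D(s)\,\frac{i^{-k}\,\G(2s+1)}{4^{s+1}\pi n^2\,\G(s+\frac k2)\G(s+2-\frac k2)} .$$
Hence $D(s)$ continues with no poles other than those above, and $D(s)\ll|s|^{1/2}$ in \eqref{region} by Stirling's formula.

Let $D_0(s)$ be the Dirichlet series obtained by replacing each Kloosterman sum by its number of terms. It is $\G(s)/(\sqrt\pi\,\G(s-\frac12))$ times an entry of the weight $0$ scattering matrix. That entry has finitely many poles with $\re s>\frac12$, all simple and in $(\frac12,1]$, and it is bounded in \eqref{region} \cite[Chapter 6]{Iw}. So $D_0(s)\ll|s|^{1/2}$ there as well.

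Now smooth the condition $c\le X$ over an interval of length $X/T$, and shift the Mellin integral to $\re s=\frac12+\varepsilon$. The smoothed sum is $O(X^{\theta_0}+X^{1+2\varepsilon}T^{1/2})$ with $\theta_0<3/2$. The same shift for $D_0$, with a smooth majorant of that interval, bounds the smoothing error by $O(X^2/T+X^{1+2\varepsilon}T^{1/2})$. Taking $T=X^{2/3}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main32}]
The first assertion of (1) is in Proposition \ref{exist}. Let $\Theta$ be the cut-off of a constant $\bv=\Pi_{\fa,0}\bv$ at $\fa$. Then $\Delta\Theta$ has compact support and is orthogonal to $\ker\Delta=S_{3/2}$. The spectrum below $1/16$ is discrete, so there is a unique $u\in L^2$ with $u\perp S_{3/2}$ and $\Delta u=\Delta\Theta$. The harmonic form $\Theta-u$ is the value at $s=3/4$ of the Eisenstein series attached to $(\fa,\bv)$. It is pole-free, and its holomorphic constant term is $\bv$ at $\fa$ and $0$ at the other cusps.

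Thus a pole-free form $h$ becomes tempered after subtracting a unique combination of Eisenstein series. The remainder has an admissible shadow $f$ and differs from $h_f$ by a cusp form. This gives the direct sum for the completions. By Proposition \ref{mean}, $g=0$ implies $h=0$, so the sum remains direct for the $q$-series. For the same reason the antilinear map $f\mapsto g_f$ is injective. This proves (1).

By Lemma \ref{GS} and partial summation, the series in \eqref{B} converges uniformly in a complex neighbourhood of $s=3/4$, and it may be differentiated termwise. So the series $S^{(l)}$ converge, and \eqref{sym} gives their duality. Let a tilde on $B$, $b_\fb(n;s)$ or $Q$ indicate that the factor $\G(s-\frac34)/\G(s+\frac34)$ is removed. Then
$$\widetilde B'(\tfrac34)=8\pi^{3/2}S^{(1)},\qquad\widetilde B''(\tfrac34)=-2\pi^{3/2}\big(\pi\sqrt m\,\delta-8S^{(2)}\big).$$
Since $b_\fb(n;s)$ has a finite limit, $\widetilde b_\fb(n;\frac34)=0$. The limit is therefore $\widetilde b_\fb'(n;\frac34)/\G(\frac32)$, which is the stated formula for $n>0$. The coefficients with $n\le0$ vanish because $h_f$ is tempered.

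Finally, $\widetilde Q(\frac34)=0$, and the reflection formula gives
$$\frac{Q(s)}{\Omega(s)}=\frac{\pi\widetilde Q(s)}{\sin\pi(s-\frac34)}=\widetilde Q'(\tfrac34)+\tfrac12\widetilde Q''(\tfrac34)(s-\tfrac34)+O\big((s-\tfrac34)^2\big).$$
We have $\lambda'(\frac34)=-\frac12$ and $\Omega(\frac34)^2=4/\pi$. So \eqref{min} becomes $\N(g_f)=-32\sqrt\pi\,\widetilde Q''(\frac34)/\vol$, which is the last formula of the theorem.
\end{proof}

\end{document}
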